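# Stochastic memoization over the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaddar and Staton modelled stochastic memoization for a restricted class of Boolean functions on pure names, and posed the general case as a "grand challenge". We construct a topos with a commutative affine probability monad in which every probabilistic function, from any standard Borel space to any object, can be memoized. On standard Borel spaces the Kleisli maps are exactly the Markov kernels. The model also has an internal expectation operator that satisfies an exact law of large numbers. We prove that no such model is well-pointed, and that in no such model do the distributions on $\mathbb R$ form a standard Borel space. The construction follows Capucci and Myers in presenting an effect as a dependently graded extension of the context.

## 1. Introduction

Stochastic memoization turns a probabilistic function $k:A\to PZ$ into a random function $\mathrm{mem}\,k:P(Z^A)$ by making the random choice once for each argument. It is a basic construct of Church [6] and later probabilistic languages. For a type $A$ with an equality test, Kaddar and Staton [11, Def. 2.1] specify it by the law

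$$\mathrm{mem}\,k=\{y\leftarrow k(a_0);\ f\leftarrow \mathrm{mem}\,k;\ \mathrm{return}\,(a\mapsto \text{if }a=a_0\text{ then }y\text{ else }f(a))\}.\tag{M1}$$

The problem is to satisfy this law in a cartesian closed category when $A$ carries a diffuse distribution. The monad $P$ must be commutative and affine, so that program lines can be reordered and discarded. For $A=\mathbb R$ this requires a continuum of independent random variables, together with function application and Fubini's theorem.

### Previous results

For countable $A$, Kolmogorov extension suffices. For $A=\mathbb R$, measurable spaces have no evaluation map [2], and quasi-Borel spaces [5, 8] have no white noise; see [11, §2.3].

The best result I know for a diffuse domain is that of Kaddar and Staton [11]. Their domain is a type of pure names, their codomain is the Booleans, and only "freshness-invariant" functions can be memoized. Their language has no real numbers. They write:

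> A grand challenge is to further generalize these items, for example to allow memoization of functions $A\to B$ for yet more general $A$ and $B$, and to allow memoization of all definable expressions.

Related work includes models of a fixed random graph interface [1], a causal Markov category with Kolmogorov products [16], probability sheaves [9, 17], and Sun's Fubini extensions [19]. To my knowledge, none of these gives a memoization operator on a diffuse domain.

### New results

Throughout, "Borel space" means standard Borel space, and $I=[0,1]$.

**Theorem 1.** There is a Grothendieck topos $\mathcal E$ with a commutative affine strong monad $P$ and a full embedding of Borel spaces that preserves countable products and coproducts, such that the following hold.

**(a)** Kleisli maps between Borel spaces are exactly the Markov kernels, compatibly with deterministic maps, composition and products.

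**(b)** For every Borel space $A$ and **every** object $Z$ there is a morphism $\mathrm{mem}:(PZ)^A\to P(Z^A)$, natural in $Z$. It satisfies (M1) and

$$\mathrm{mem}(a\mapsto \mathrm{return}\,f(a))=\mathrm{return}\,f,\tag{M2}$$

$$\mathrm{mem}(a\mapsto\{y\leftarrow k(a);\,l(a,y)\})=\{f\leftarrow\mathrm{mem}\,k;\ \mathrm{mem}(a\mapsto l(a,f(a)))\}.\tag{M3}$$

These equations hold with $k,l,f,a_0$ as free variables.

**(c)** For countable $Y$, the object $PY$ is the Borel space of probability vectors on $Y$. There is a morphism $\mathrm{ex}:PI\to I$ sending each measure to its mean. For every kernel $k$ from $A$ to $I$ and every atomless probability measure $\mu$ on $A$,

$$\{f\leftarrow\mathrm{mem}\,k;\ \mathrm{return}\ \mathrm{ex}\{a\leftarrow\mu;\ \mathrm{return}\,f(a)\}\}=\mathrm{return}\iint y\,k(a,dy)\,\mu(da).$$

Since $\mathrm{mem}$ is a morphism, every expression of the monadic metalanguage can be memoized. This includes expressions that call other memoized functions or return random functions. Theorem 1 therefore answers the challenge for all codomains, all expressions and all Borel domains.

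Some restriction on the domain is unavoidable. An equality test on $2^{\mathbb R}$ would make every projection of a Borel subset of $\mathbb R^2$ Borel, so (M1) cannot be stated for that domain. We make no claim about other non-Borel domains, general recursion, or conditioning.

Two familiar properties of quasi-Borel spaces must fail in every solution.

**Theorem 2.** Let $\mathcal E$ be any cartesian closed category with a commutative affine strong monad $P$ and a full embedding of Borel spaces that preserves countable products and coproducts and satisfies (a). Suppose some $\mathrm{mem}:(PI)^{\mathbb R}\to P(I^{\mathbb R})$ satisfies (M1). Then $\mathcal E$ is not well-pointed, and $P\mathbb R$ is not isomorphic to a Borel space.

### Method

Capucci and Myers [4] transpose Kleisli arrows of polynomial monads into *contextful arrows* $\Gamma\odot W\to Z$. The grades $W$ form a category fibred over the contexts $\Gamma$; they call this structure a contextad.

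We use their idea in reverse: we build a contextad whose grades are sources of noise, and derive the monad from it. Memoization becomes the operation $W\mapsto W^A$ on grades. Law (M1) is witnessed by a map of grades that exchanges the noise at $a_0$ with new noise. This map depends on the context through $a_0$, which is why we need fibred grades rather than the monoidal actions of [7].

We also borrow lazy sampling [3] and heavy queries [10] from cryptography, and a matching argument from Meshalkin [15]. The monad has the shape of a name-generation monad [18]. All the versions we need are proved below.

Besides the Borel isomorphism theorem, we use three standard facts about Borel spaces.

- A Borel relation with countable sections is a countable union of graphs of partial Borel functions (Lusin–Novikov [14, 18.10]).
- Every kernel from $X$ to $Y$ is the law of $F(x,u)$ for a Borel function $F$ and a uniform $u\in I$ [12, Lemma 3.22].
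- Every kernel from $X$ to $Y\times Y'$ has conditional distributions on $Y'$ that are Borel in $(x,y)$ [13, Theorem 1.25].

## 2. The adaptive product measure

To keep categories small, we take Borel spaces of hereditary cardinality at most the continuum. The letters $A,B,X,Y$ denote nonempty Borel spaces. The empty space will be sent to the initial object, for which all our claims are trivial.

A **cube** is the set $I^J$ of *all* functions $J\to I$, for a Borel index space $J$. The letters $U,V,W,\Omega$ denote cubes. Countable products of cubes are cubes, and so is $W^A$. For $\bar w\in W^A$ we call $\bar w_a\in W$ its *block* $a$.

A **domain** is a set $X\times I^J$. A **program** on it consists of a countable ordinal $\theta$ and Borel maps $q_\alpha:X\times I^\alpha\to J$ for $\alpha<\theta$. Its **transcript** $t\in I^\theta$ at $(x,v)$ is defined by

$$t_\alpha=v\big(q_\alpha(x,t|_\alpha)\big).$$

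A function from a domain to a Borel space is **adaptive** if it equals $h(x,t)$ for some program and some Borel $h$. A map $D\to Y\times I^{J'}$ between domains is adaptive if its components $D\to Y$ and $D\times J'\to I$ are.

Countably many programs can be concatenated, and programs can be substituted for queries. Hence adaptive sets form a σ-algebra, and adaptive maps are closed under composition, pairing and countable case distinctions. Evaluation $I^J\times J\to I$ is adaptive.

A **table** is a partial function $J\rightharpoonup I$ with countable domain, presented as a sequence of queries and answers. The **lazy run** of a program from a table $T$ uses independent uniform variables $(u_\alpha)_{\alpha<\theta}$, called the *tape*. If the query at step $\alpha$ is in the current table, the stored answer is returned. Otherwise the step is *fresh*: the answer is $u_\alpha$, and it is added to the table. The resulting transcript is Borel in $x$, $T$ and the tape.

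**Lemma 3.** Let $p,p'$ be programs on a cube and let $T$ be a table. The lazy transcript of $p'$ has the same law whether $p'$ is run from $T$, or is run after $p$ has been run from $T$.

*Proof.* We use induction on the length of $p'$, for all $T$ and $p$ at once. At a limit length, a law is determined by its initial segments. So let the length be $\alpha+1$.

Let $s$ be the first $\alpha$ answers of $p'$, let $a(s)$ be its last query, and let $t$ be its last answer. By induction, $s$ has the same law in both experiments. Let $N$ be the set of $s$ for which $a(s)$ is neither in $\operatorname{dom}T$ nor an earlier query of $p'$. Outside $N$, the answer $t$ is the same function of $s$ in both experiments. It therefore suffices to show that, in the run after $p$,

$$\mathsf E[g(s)h(t)]=0$$

for bounded Borel $g,h$ with $g=0$ outside $N$ and $\int_0^1 h=0$.

The event that $p$ did not ask $a(s)$ contributes $0$, because $t$ is then a new tape entry. Otherwise $a(s)$ is the query $a_\beta$ of exactly one fresh step $\beta$ of $p$. That step contributes

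$$\mathsf E\big[1_{\beta\text{ fresh}}\;h(u_\beta)\;g(s)\,1_{a(s)=a_\beta}\big].$$

Condition on $u_{\le\beta}$, and let $T_\beta$ be the table before step $\beta$. Apply the induction hypothesis to the remainder of $p$. It shows that $s$ is distributed as in a run of $p'$ from $T_\beta\cup\{a_\beta\mapsto u_\beta\}$.

The factor $g(s)1_{a(s)=a_\beta}$ vanishes if the first $\alpha$ steps of this run ever ask $a_\beta$. So its conditional expectation does not depend on $u_\beta$. Integrating $h(u_\beta)$ gives $0$, and we sum over $\beta$. ∎

For an adaptive subset $S$ of a cube, define $\mathbb P(S)$ by running a program for $S$ lazily from the empty table.

This does not depend on the program. Run two programs for $S$ in succession. They give the same verdict, because their transcripts are the true transcripts of any function extending the final table. By Lemma 3, each has the law it would have alone. Concatenating countably many programs in the same way proves countable additivity. Thus $\mathbb P$ is a probability measure extending the product measure. We write $\mathsf E$ for its integral.

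We use three consequences of this definition.

**Conditioning.** Fix a program for a bounded adaptive $g$, and let $m_g(T)$ be its mean output when run from $T$. Given the transcript of any program, with table $T$, the conditional expectation of $g$ is $m_g(T)$.

**Rewriting.** Suppose an adaptive map $\Phi:V\to V$ changes $v$ only at the points queried by some program. Suppose the new table $T$ on those points is a Borel function of the transcript, and has the same law as the table of some program. Then $\Phi$ preserves $\mathbb P$, since $\mathsf E[g\circ\Phi]=\mathsf E[m_g(T)]=\mathsf E[g]$.

**Renaming.** The law of a transcript depends only on which queries coincide, as a function of the earlier answers. This gives:

- **(R1)** Projections of cubes and Borel bijections of index spaces preserve $\mathbb P$.
- **(R2)** For adaptive $a:V\to A$, exchanging $w$ with $\bar w_{a(v)}$ preserves $\mathbb P$ on $V\times W\times W^A$. To see this, let the test program compute $a$ first. It follows that $(v,\bar w)\mapsto(v,\bar w_{a(v)})$ preserves $\mathbb P$.
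- **(R3)** A program of length $\theta$ on $V\times W^A$ has a **session form** on $V\times W^\theta$ with the same transcript law. If a block is first queried at step $\beta$, all queries to that block are sent to the factor $w^\beta$. We say that they belong to session $\beta$.

The next lemma will show that memoization respects changes of noise. The difficulty is that a program may use infinitely many blocks, all of which share $v$.

**Lemma 4.** Let $\chi:V\times A\times W\to W'$ be adaptive. Suppose that for every $U$ and every adaptive $a:V\times U\to A$, the map

$$(v,u,w)\mapsto\big(v,u,\chi(v,a(v,u),w)\big)$$

preserves $\mathbb P$. Then so does $\Phi:V\times W^A\to V\times W'^A$, defined by $\Phi(v,\bar w)=\big(v,(\chi(v,a,\bar w_a))_a\big)$.

*Proof.* Fix a program $p$ of length $\theta$ on $V\times W'^A$. Fix also a program of length $\kappa$ for $(v,a,w,j)\mapsto\chi(v,a,w)(j)$.

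For $S\subseteq\theta$, define an experiment $H_S$ on $V\times W^\theta\times W'^\theta$. Run $p$ in session form. Answer a query $(a,j)$ of session $\beta$ by $\chi(v,a,w^\beta)(j)$ if $\beta\in S$, and by $w'^\beta(j)$ otherwise. By renaming, $H_\theta$ gives the law of the transcript of $p$ on $\Phi(v,\bar w)$, and $H_\varnothing$ gives its law under $\mathbb P$.

Split each step of $p$ into $\kappa$ *internal* substeps followed by one *public* substep. The public substep records the query and answer of $p$. If the step belongs to a session in $S$, the internal substeps record the queries and answers of the program for $\chi$. Otherwise they are blank.

For finite $F\subseteq S$, the *$F$-view* is the sequence of records with the internal records of sessions outside $F$ blanked. Let $L(S,F)$ be its law in $H_S$. We must show $L(\theta,\varnothing)=L(\varnothing,\varnothing)$.

Removing one session $\beta\notin F$ from $S$ does not change $L(S,F)$. Indeed, its block $a_\beta$ is chosen without using $w^\beta$ or $w'^\beta$. The $F$-view is an adaptive function of $v$, the noise of the other sessions, and the element of $W'$ that answers session $\beta$. By hypothesis, replacing $\chi(v,a_\beta,w^\beta)$ by $w'^\beta$ preserves its law. Hence

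$$L(F',F)=L(F,F)\quad\text{for all finite }F'\supseteq F.\tag{1}$$

We now prove $L(\theta,F)=L(F,F)$ on each initial segment of substeps, by induction and for all finite $F$ at once. Limit stages are automatic. Assume the claim before substep $\xi$, and let $F'\supseteq F$ be finite.

In the lazy run of $H_{F'}$, the $F'$-view lists every query made so far. So its record at $\xi$ is obtained by a Borel rule from the earlier records and one new tape entry. In the lazy run of $H_\theta$, the same rule produces the record at $\xi$ of the $F'$-view, except in two cases:

- $\xi$ belongs to a session outside $F'$;
- $\xi$ queries a coordinate of $v$ that was first queried internally by a session outside $F'$.

The probability $\varepsilon(F')$ of these exceptions tends to $0$ as $F'$ increases to the countable set $\theta$. By the induction hypothesis for $F'$, the laws $L(\theta,F')$ and $L(F',F')$ are within $\varepsilon(F')$ in total variation, up to and including $\xi$. Blanking and using (1), the same holds for $L(\theta,F)$ and $L(F,F)$. Let $F'$ increase to $\theta$. ∎

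## 3. Contexts

A context records some noise, a Borel parameter, and the ways in which the parameter may depend on the noise.

A **context** $\Gamma$ is a domain $|\Gamma|=X\times V$ with a set of **probes**. A probe consists of a cube $\Omega=V\times U$, an adaptive set $E\subseteq\Omega$, and an adaptive map $c:\Omega\to|\Gamma|$ of the form $c(v,u)=(x(v,u),v)$. An adaptive set $N\subseteq|\Gamma|$ is **null in $\Gamma$** if $\mathbb P(E\cap c^{-1}N)=0$ for every probe.

Let $1$ be the one-point context with its trivial probe. We use three operations. In the table, $(c,E)$ ranges over the probes of $\Gamma$.

| Context | Domain | Probes |
|---|---|---|
| $\Gamma_S$, for adaptive $S$ | $\lvert\Gamma\rvert$ | $(c,\ E\cap c^{-1}S)$ |
| $\Gamma\odot W$ | $\lvert\Gamma\rvert\times W$ | $(c\times\mathrm{id}_W,\ E\times W)$ |
| $\Gamma\times B$ | $\lvert\Gamma\rvert\times B$ | $\big((\omega,u)\mapsto(c\omega,b(\omega,u)),\ E\times U\big)$, for all $U$ and all adaptive $b$ |

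Thus $\odot$ adds independent noise, while $\times$ adds a parameter that may depend on everything before it. We have $(\Gamma\odot W)\odot W'=\Gamma\odot(W\times W')$. Write $\Gamma[W,B]=(\Gamma\odot W)\times B$.

**Lemma 5.** An adaptive set $N$ is null in $(\Gamma\times A)[W,B]$ if and only if

$$N^\sharp=\{(\gamma,\bar w,a,b):(\gamma,a,\bar w_a,b)\in N\}$$

is null in $\Gamma[W^A,A\times B]$.

*Proof.* We absorb the auxiliary noise of probes into $\omega$. The case where $W$ is a point is trivial, so assume it is not.

Suppose $N^\sharp$ is null. A probe $(c\omega,a(\omega),w,b(\omega,w))$ of the first context gives the probe $(c\omega,\bar w,a(\omega),b(\omega,\bar w_{a(\omega)}))$ of the second. By (R2), they meet $N$ and $N^\sharp$ on $E$ with the same probability.

Suppose $N$ is null, and take a probe $(c\omega,\bar w,a(\omega,\bar w),b(\omega,\bar w))$ of the second context. Choose a program that computes $a$ and $b$, queries block $a$, and accepts when $\omega\in E$ and $(c\omega,a,\bar w_a,b)\in N$. Put it in session form.

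Let $a_\beta$ be the block queried at step $\beta$, or a default value if no block is queried. It does not depend on $w^\beta$. Acceptance implies that

$$\omega\in E\quad\text{and}\quad(c\omega,a_\beta,w^\beta,b)\in N\ \text{ for some }\beta.$$

For each $\beta$ this tuple is a probe of $(\Gamma\times A)[W,B]$, with the other sessions as auxiliary noise. So acceptance has probability $0$. ∎

For adaptive $h,h':|\Delta|\to X\times I^J$, write $h\equiv h'$ **on $\Delta$** if their $X$-components agree outside a null set of $\Delta$, and their components $|\Delta|\times J\to I$ agree outside a null set of $\Delta\times J$. The second condition is omitted when $J$ is empty.

**Lemma 6.** If $h\equiv h'$ and $G$ is adaptive, then $G(\delta,h\delta)\equiv G(\delta,h'\delta)$.

*Proof.* It suffices to treat a Borel-valued $G$ with an extra argument $b\in B$, on a probe of $\Delta\times B$. Follow the two runs of a program for $G$. Suppose they agree almost surely on $E$ before some step. Their next queries then agree. A query to $I^J$ is an adaptive function of the probe's noise, so it defines a probe of $\Delta\times J$. Hence the answers agree almost surely on $E$. Conclude by induction over the countably many steps. ∎

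A **morphism** $\Delta\to\Gamma$ is an adaptive map $h:|\Delta|\to|\Gamma|$, taken up to $\equiv$, such that for all $W$ and $B$ the map $h\times\mathrm{id}$ pulls null sets of $\Gamma[W,B]$ back to null sets of $\Delta[W,B]$. By this condition and Lemma 6, composition respects $\equiv$. We obtain a small category $\mathcal C$. We identify a Borel space $B$ with the context $1\times B$.

**Lemma 7.**

1. The following are morphisms: the projections from $\Gamma\odot W$ and $\Gamma\times B$ to $\Gamma$; the inclusion $\Gamma_S\to\Gamma$; the map $\Gamma\to1$; each probe, viewed as a map $(1\odot\Omega)_E\to\Gamma$; and $(\mathrm{id},k):\Gamma\to\Gamma\times B$ for each adaptive $k$.
2. A morphism $h:\Delta\to\Gamma$ induces morphisms $h\odot W$, $h\times B$ and $\Delta_{h^{-1}S}\to\Gamma_S$.
3. Morphisms $\Gamma\to B$ are exactly the adaptive functions modulo null sets, and $\Gamma\times B$ is a categorical product.
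4. The map $d:(\Gamma\odot W^A)\times A\to(\Gamma\times A)\odot W$ given by $d(\gamma,\bar w,a)=(\gamma,a,\bar w_a)$ is a morphism.

*Proof.* (1) After applying any $[W',B']$, each of these maps sends probes to probes, up to reordering the noise and shrinking $E$.

(2) For $h\odot W$ this is immediate from the definition. For restrictions, a set is null in $\Gamma_S[W,B]$ exactly when its part over $S$ is null in $\Gamma[W,B]$. For $h\times B$, apply Lemma 5 to $\Gamma$, pull back along $h$, and apply Lemma 5 to $\Delta$. These constructions respect $\equiv$ by (1).

(3) Given a morphism $h:\Delta\to\Gamma$ and an adaptive $k:|\Delta|\to B$, the pair $(h,k)=(h\times B)\circ(\mathrm{id},k)$ is a morphism. The relation $\equiv$ is componentwise. This gives both claims.

(4) Let $N$ be null in $(\Gamma\times A)[W\times U,B]$. By Lemma 5, $N^\sharp$ is null in $(\Gamma\odot W^A)[U^A,A\times B]$. Now apply the converse direction of Lemma 5 to $\Gamma\odot W^A$. It says that $(d\times\mathrm{id})^{-1}N$ is null in $((\Gamma\odot W^A)\times A)[U,B]$. ∎

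A **cover** of $\Gamma$ is a countable, possibly empty, family $(\Gamma_{S_n})$ where the $S_n$ are disjoint and their union has null complement. Covers pull back along morphisms by Lemma 7(2). Let $\mathcal E$ be the topos of sheaves for this coverage. Its objects are the presheaves $Z$ with $Z(\Gamma)\cong\prod_n Z(\Gamma_{S_n})$ for every cover. We write $z\cdot h$ for restriction along $h$.

Representables are sheaves, because morphisms can be defined by countably many cases. A Borel space has all constant probes, so its only null set is empty. By Lemma 7(3), Borel spaces therefore embed fully in $\mathcal E$, preserving countable products. Countable Borel partitions are covers, and $B_S\cong S$ for nonempty Borel $S\subseteq B$, so countable coproducts are preserved too. Finally,

$$Z^A(\Gamma)=Z(\Gamma\times A).$$

## 4. The contextad of noise

A **sample** of $\Gamma$ is a pair $(c,E)$ such that $c$ represents a morphism $(1\odot\Omega)_E\to\Gamma$. By Lemma 7, probes are samples, and samples are closed under composition with morphisms and under adding unused noise. If $c$ is a sample of $\Gamma$, then $c\times\mathrm{id}_W$ is a sample of $\Gamma\odot W$, and $(c,a)$ is a sample of $\Gamma\times A$ for every adaptive $a$.

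An adaptive map $\varphi:|\Gamma|\times W\to W'$ is **fair** if

$$\mathsf E\big[1_E(\omega)\,g(\omega,\varphi(c\omega,w))\big]=\mathsf E\big[1_E(\omega)\,g(\omega,w')\big]$$

for every sample $(c,E)$ and every bounded adaptive $g$ on $\Omega\times W'$.

Put $\hat\varphi(\gamma,w)=(\gamma,\varphi(\gamma,w))$. A **reparametrization $W\to W'$ over $\Gamma$** is a fair $\varphi$ for which there is a fair $\psi$ with $\hat\psi\hat\varphi\equiv\mathrm{id}$ on $\Gamma\odot W$ and $\hat\varphi\hat\psi\equiv\mathrm{id}$ on $\Gamma\odot W'$. By (R1), Borel bijections of index spaces are examples.

**Lemma 8.**

1. For a reparametrization $\varphi$, the map $\hat\varphi:\Gamma\odot W\to\Gamma\odot W'$ is an isomorphism in $\mathcal C$.
2. Reparametrizations are closed under inverses, composition, $\varphi\mapsto\varphi\times\mathrm{id}_U$, pullback along morphisms, and gluing along covers.
3. A reparametrization $W'\to W''$ over $\Gamma\odot W$ induces a reparametrization $W\times W'\to W\times W''$ over $\Gamma$.
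4. A reparametrization $\varphi:W\to W'$ over $\Gamma\times A$ induces a reparametrization $\varphi^\sharp:W^A\to W'^A$ over $\Gamma$, where $\varphi^\sharp(\gamma,\bar w)_a=\varphi(\gamma,a,\bar w_a)$.

*Proof.* (1) Let $N$ be null in $(\Gamma\odot W')[U,B]$. Write a probe of $(\Gamma\odot W)[U,B]$ as $(c\omega,w,u,b(\omega,w))$, with $u$ included in $\omega$. Pull $\hat\psi\hat\varphi\equiv\mathrm{id}$ back along $c\odot W$ and apply Lemma 6. Almost surely on $E$,

$$b(\omega,w)=b\big(\omega,\psi(c\omega,\varphi(c\omega,w))\big).$$

By fairness, $(c\omega,\varphi(c\omega,w),u,b(\omega,w))$ therefore lies in $N$, on $E$, with the same probability as

$$\big(c\omega,\ w',\ u,\ b(\omega,\psi(c\omega,w'))\big).$$

The latter is a probe, so this probability is $0$. Thus $\hat\varphi$ is a morphism, and by symmetry so is $\hat\psi$.

(2) For a composite, apply fairness twice. For $\varphi\times\mathrm{id}_U$, add $U$ to the sample as unused noise. For a pullback along $h$, use the sample $hc$. For gluing, sum over the samples $(c,E\cap c^{-1}S_n)$. The inverse equations persist because $\equiv$ is local and is preserved by composition with morphisms.

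(3) Apply fairness to the sample $c\times\mathrm{id}_W$. The inverse equations are unchanged.

(4) Lemma 5 turns the inverse equations for $\varphi,\psi$ into those for $\varphi^\sharp,\psi^\sharp$. For fairness, fix a sample $(c,E)$ of $\Gamma$ and define

$$\chi(\omega,a,(w,w'))=\begin{cases}\varphi(c\omega,a,w)&\omega\in E,\\ w'&\omega\notin E.\end{cases}$$

Each $(c\omega,a(\omega,u))$ is a sample of $\Gamma\times A$ on $E\times U$, so $\chi$ satisfies the hypothesis of Lemma 4. The conclusion of that lemma, applied to $1_Eg$, is the fairness of $\varphi^\sharp$. The same argument applies to $\psi^\sharp$. ∎

Parts (1)–(3) give a contextad in the sense of [4]. The grades over $\Gamma$ are the cubes, their maps are the reparametrizations over $\Gamma$, and grades combine by product. Part (4) is the additional structure that gives memoization.

## 5. The monad and memoization

Let $Z$ be a sheaf. A *contextful element* of $Z$ at $\Gamma$ is a pair $(W,z)$ with $z\in Z(\Gamma\odot W)$. Write $(W,z)\sim(W',z')$ if there is a reparametrization $\varphi:W\times U\to W'\times U'$ over $\Gamma$ such that

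$$z'\cdot\pi'\cdot\hat\varphi=z\cdot\pi,$$

where $\pi$ and $\pi'$ discard $U$ and $U'$.

By Lemma 8(2), this is an equivalence relation and is stable under restriction. For transitivity, pad the two witnesses with each other's extra noise and compose. The relation is generated by adding unused noise and by reparametrizing. Define

$$PZ(\Gamma)=\{(W,z)\}/\sim,$$

and write $[W,z]$ for a class. This is functorial in $Z$.

**$PZ$ is a sheaf.** Let $K=I^{\mathbb R}$. For every cube $U$, the Borel isomorphism theorem gives $U\times K\cong K$. So every class has a representative of grade $K$, and every equivalence has a witness with $U=U'=K$. Over a cover, such representatives glue because $Z$ is a sheaf. Such witnesses glue by Lemma 8(2), which gives uniqueness.

**Monad structure.** Define the unit, multiplication and strength by

$$z\mapsto[1,z],\qquad [W,[W',z]]\mapsto[W\times W',z],\qquad (y,[W,z])\mapsto[W,(y\cdot\pi,z)].$$

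Multiplication respects a change of inner representative by Lemma 8(3). It respects an outer reparametrization $\varphi$ by using $\varphi\times\mathrm{id}_{W'}$, and it respects unused outer noise by permuting factors. The strength is well defined because each $\hat\varphi$ commutes with the projection to $\Gamma$.

The strong monad laws hold on representatives, up to rebracketing products. The two double strengths differ by the exchange $W\times W'\cong W'\times W$, so $P$ is commutative. Every $(W,*)$ is obtained from $(1,*)$ by adding unused noise, so $P1\cong1$ and $P$ is affine.

**Proof of Theorem 1(b).** An element of $(PZ)^A(\Gamma)$ is a class $k=[W,z]$ with $z\in Z((\Gamma\times A)\odot W)$. Using Lemma 7(4), set

$$\mathrm{mem}\,[W,z]=[W^A,\ z\cdot d]\ \in\ P(Z^A)(\Gamma).$$

In variables, the random function is $a\mapsto z(\gamma,a,\bar w_a)$.

This is well defined. Unused noise $U$ becomes unused noise $U^A$. A reparametrization $\varphi$ becomes $\varphi^\sharp$, by Lemma 8(4) and the identity $\hat\varphi\circ d=d\circ(\widehat{\varphi^\sharp}\times A)$. The definition is natural in $\Gamma$ and $Z$.

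For (M1), let $a_0:\Gamma\to A$. The right side has grade $W\times W^A$ and is represented by

$$a\mapsto\begin{cases}z(\gamma,a,w)&a=a_0(\gamma),\\ z(\gamma,a,\bar w_a)&\text{otherwise.}\end{cases}$$

Let $\varphi$ exchange $w$ with $\bar w_{a_0(\gamma)}$. This is an involution, and it is fair by (R2), so it is a reparametrization. Add the unused noise $w$ to the representative of $\mathrm{mem}\,k$ and restrict along $\hat\varphi$. The result agrees with the displayed element on both pieces of the cover $\{a=a_0(\gamma)\}$, $\{a\ne a_0(\gamma)\}$. This proves (M1).

Law (M2) is the case $W=1$. For (M3), let $[W',z']$ represent $l(a,z)$ over $(\Gamma\times A)\odot W$. Both sides then have grade $W^A\times W'^A$ and representative $a\mapsto z'(\gamma,a,\bar w_a,\bar w'_a)$. ∎

## 6. Kleisli maps are kernels

We prove Theorem 1(a). A map $X\to PY$ is a class $[W,F]$ with $F:X\times W\to Y$ adaptive. Fix a program $p$ of length $\theta$ for $F$, and let $\tilde F(x,u)$ be its lazy output on the tape $u\in I^\theta$.

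The function $\tilde F$ is Borel, so the law of $F(x,\cdot)$ is a kernel. This kernel depends only on the class $[W,F]$, because constant maps are probes of $X$. Every kernel arises in this way, with $W=I$.

A Kleisli composite is represented by $F'(F(x,w),w')$. Its lazy output is $\tilde F'(\tilde F(x,u),u')$ with independent tapes, so composition is respected. The same reasoning applies to deterministic maps and products. It remains to show that the kernel determines the class.

**Step 1: $(W,F)\sim(I^\theta,\tilde F)$.** Given $(x,u,w)$, run $p$ lazily on the tape $u$, with queries $a_\alpha$. At every fresh step exchange $u_\alpha$ with $w(a_\alpha)$. Call the result $(u',w')$.

The true transcript of $p$ on $w'$ is the lazy transcript on $u$, so $F(x,w')=\tilde F(x,u)$. The exchange is an adaptive bijection. Its inverse runs $p$ on $w'$ and exchanges at the fresh steps.

For fairness, take a sample $x(\omega)$. Compute $x(\omega)$, and then read $u_\alpha$ and $w(a_\alpha)$ for each $\alpha$ in turn. The exchange changes only these coordinates. Consider the pair $(u'_\alpha,w'(a_\alpha))$, given the earlier pairs.

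- At a fresh step it is uniform on $I^2$.
- At any other step it consists of a new uniform variable and the stored answer.

This is also the law obtained under $\mathbb P$ by alternately reading a coordinate of $I^\theta$ and making the next query of $p$. By Rewriting, the exchange is fair, and hence so is its inverse.

**Step 2: Borel representatives of the same kernel $k$ are equivalent.** After adding unused coordinates, we may assume that $F_1,F_2:X\times I^{\mathbb N}\to Y$ are Borel and ignore coordinate $0$.

Choose conditional laws $\nu^i_{x,y}$ of $u$ given $F_i(x,u)=y$, Borel in $(x,y)$, under which coordinate $0$ is uniform. These laws are atomless. Fix a Borel isomorphism $\iota:I^{\mathbb N}\to\mathbb R$, and let $H^i_{x,y}$ be the continuous distribution function of $\iota$ under $\nu^i_{x,y}$. Define

$$G_i(x,u)=\big(y,\ H^i_{x,y}(\iota u)\big),\qquad y=F_i(x,u).$$

For each $x$, this map sends $\mathbb P$ to $k(x)\otimes\mathrm{unif}$. Quantile functions give an inverse modulo null sets, jointly Borel with $x$. So $\varphi=G_2^{-1}G_1$ preserves measure and is invertible modulo null sets for each $x$. Moreover $F_2(x,\varphi(x,u))=F_1(x,u)$ for almost all $u$.

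A Borel subset of $X\times I^{\mathbb N}$ with null sections is null in $X\odot I^{\mathbb N}$. Both $\varphi$ and its inverse are fair by Rewriting: compute $x(\omega)$ and then read all of $u$. Thus $\varphi$ is the required reparametrization. ∎

## 7. Expectation

The following lemma integrates out new noise while keeping the old noise fixed.

**Lemma 9.** For every adaptive $F:X\times V\times W\to I$ there is an adaptive $\tau:X\times V\to I$ such that

$$\mathsf E[g\cdot F(x,v,w)]=\mathsf E[g\cdot\tau(x,v)]$$

for every $U$, every adaptive $x:V\times U\to X$ and every bounded adaptive $g$ on $V\times U$.

*Proof.* Write $V=I^J$ and fix a program of length $\theta$ for $F$. For each $(x,v)$ we define increasing tables $T_\alpha\subseteq v$ for $\alpha\le\theta$. Start with the empty table and take unions at limits.

Given $T_\alpha$, run the program lazily from $T_\alpha$ and consider the law of its query at step $\alpha$. By Lusin–Novikov, there is a sequence of points of $J$, Borel in $(x,T_\alpha)$, that includes every atom of this law lying in $J$. Add the values of $v$ at these points to obtain $T_{\alpha+1}$. (If $J$ is empty, add nothing.) The table $T_\theta$ is thus computed by a program on $X\times V$.

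*Claim.* For every table $T\supseteq T_\alpha$ on $J$, the runs from $T$ and from $T_\alpha$ on the same tape almost surely agree before step $\alpha$.

We use induction on $\alpha$. At a limit $\alpha$, compare both runs with the run from $T_{\beta+1}$, for each $\beta<\alpha$. For $\alpha=\beta+1$, both runs agree with the run from $T_\beta$ before step $\beta$, so they make the same query there. The countable set $\operatorname{dom}T\setminus\operatorname{dom}T_{\beta+1}$ contains no atom of the law of that query. The query almost surely misses this set, so the answers agree. This proves the claim.

Let $\tau(x,v)$ be the mean output of the run from $T_\theta$. To compute $\mathsf E[gF]$, first run programs for $x$, $g$ and $T_\theta$. The resulting table on $J$ contains $T_\theta$. By Conditioning and the claim, the conditional mean of $F$ is $\tau$. ∎

**Proof of Theorem 1(c).** Given $[W,F]\in PI(\Gamma)$, set $\mathrm{ex}[W,F]=\tau$. The identity in Lemma 9 determines $\tau$ almost surely on each probe. By fairness, $\tau$ therefore depends only on the class $[W,F]$, up to $\equiv$. For $\Gamma=1$ it is the usual mean.

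On each probe of $\Gamma\odot W^{\mathbb N}$, Lemma 9 shows that the bounded variables $F(\gamma,w_n)-\tau(\gamma)$ are centred and uncorrelated. The strong law for such variables gives

$$\tau(\gamma)\equiv\limsup_N\frac1N\sum_{n<N}F(\gamma,w_n)\quad\text{on }\Gamma\odot W^{\mathbb N}.\tag{2}$$

This equation characterizes $\tau$ and pulls back along morphisms. So $\mathrm{ex}$ is natural in $\Gamma$.

*The exact law of large numbers.* Represent $k$ by a Borel map $s:A\times I\to I$ and $\mu$ by a Borel map $r:I\to A$. By (2), the expectation in question is the limiting average of $s\big(r(u_n),\bar w_{r(u_n)}\big)$. The points $r(u_n)$ are almost surely distinct, so all queries to $\bar w$ are fresh. The terms are therefore independent and identically distributed, with the stated mean.

*Countable $Y$.* Send $[W,z]\in PY(\Gamma)$ to $p=(\mathrm{ex}[W,1_{z=i}])_{i\in Y}$. This is a probability vector outside a null set, and it is natural in $\Gamma$. Every adaptive probability vector arises, by dividing $I$ into intervals of lengths $p_i(\gamma)$.

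For injectivity, suppose $(W,z)$ and $(W',z')$ have the same vector $p$. On $(W\times W')^{\mathbb N}$, give position $n$ the label

$$\ell_n=\big(z(\gamma,w_n),\,z'(\gamma,w'_n)\big).$$

If $\ell_0=(i,j)$, let $n\ge0$ be least such that $(i,j)$ and $(j,i)$ occur equally often among $\ell_0,\dots,\ell_n$. Let $\varphi$ reverse the order of positions $0,\dots,n$. If there is no such $n$, let $\varphi$ do nothing.

By minimality, $\ell_n=(j,i)$. The reversed sequence has the same $n$, since a balanced proper final segment would leave a shorter balanced initial segment. So $\varphi$ is an adaptive involution. On each set where $n$ is constant, it is a fixed permutation of factors that preserves that set. Hence $\varphi$ is fair by (R1).

On each probe, repeated use of Lemma 9 shows that the labels are conditionally independent given $p$, each with law $p\otimes p$. When $i\ne j$, the difference of the two counts is a symmetric random walk with steps in $\{0,\pm1\}$, and $p_ip_j>0$ almost surely. By recurrence, $n$ exists outside a null set.

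After $\varphi$, the value of $z'$ at position $0$ is $z'(\gamma,w'_n)=i=z(\gamma,w_0)$. Thus $(W,z)\sim(W',z')$. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

Let $\nu=\mathrm{mem}(a\mapsto\mathrm{unif})$, a point of $P(I^{\mathbb R})$. Repeated use of (M1) and affineness shows that, under $f\leftarrow\nu$, the values of $f$ at finitely many distinct constants are independent and uniform. Kernels are determined pointwise, and laws of sequences are determined by their finite marginals. So commutativity and (a) give:

(†) If Borel data $x$ are sampled independently of $f\leftarrow\nu$, and the Borel functions $a_n(x)$ are almost surely distinct, then the values $f(a_n(x))$ are independent, uniform, and independent of $x$.

**$\mathcal E$ is not well-pointed.** Let $t:I^{\mathbb N}\to2$ be the Borel test that $\frac1N\sum_{n<N}|y_{2n}-y_{2n+1}|$ tends to $1/3$. Define $G:I^{\mathbb R}\to P2$ by

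$$G(f)=\{x\leftarrow\mathrm{unif};\ \mathrm{return}\ t\big((f(x+2^{-n}))_n\big)\}.$$

Every point of the exponential $I^{\mathbb R}$ is a Borel function. For such a function, continuity of translation in $L^1$ shows that the averages tend to $0$ in $L^1[0,1]$. So $G(f)=\mathrm{return\ false}$ at every point $f$.

If $\mathcal E$ were well-pointed, $G$ would be constant. Affineness would then give $\{f\leftarrow\nu;\,G(f)\}=\mathrm{return\ false}$. By (†) and the strong law, this program equals $\mathrm{return\ true}$, a contradiction.

**$P\mathbb R$ is not Borel.** Suppose it is. Put $Y=\mathbb R\times I\cong\mathbb R$. By (a) and the Yoneda lemma, $M=PY$ is the usual Borel space of probability measures on $Y$. Let $\rho=\mathrm{unif}\otimes\mathrm{unif}$, and define $Q:I^{\mathbb R}\to M$ by

$$Q(f)=\{x\leftarrow\mathrm{unif};\ \mathrm{return}\,(x,f(x))\}.$$

By (†), drawing $f\leftarrow\nu$ and then two independent samples from $Q(f)$ gives $\rho\otimes\rho$. So for each Borel $S$, the variable $Q(f)(S)$ has mean $\rho(S)$ and variance $0$. Using a countable generating algebra, $Q(f)=\rho$ with probability $1$.

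Consider the two morphisms $I^{\mathbb R}\times M\to P2$ given by

$$(f,m)\mapsto\{(x,y)\leftarrow m;\ \mathrm{return}\,(m=\rho\ \wedge\ f(x)=y)\},$$

$$(f,m)\mapsto\{(x,y)\leftarrow\rho;\ \mathrm{return}\,(m=\rho\ \wedge\ f(x)=y)\}.$$

They agree over each summand of $M=\{\rho\}+(M\setminus\{\rho\})$, using affineness for the second summand. So they are equal.

Substitute $m=Q(f)$ and draw $f\leftarrow\nu$. The first program returns true with probability $1$. By (†), the second returns false with probability $1$. This is a contradiction. ∎
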